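\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{fullpage}

\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Pipes}{\mathsf{Pipes}}
\newcommand{\real}[1]{\underline{\smash{#1}}}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\coeq}{coeq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Def}{Def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the relative Lubin--Tate theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

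\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazel-Gee, Peterson, and Stapleton that the iterated localizations of Morava $E$-theory classify deformations of a formal group with prescribed drops in height. Modulo the powers of an ideal, the theorem reduces to the universal property of a localization, and no fineness hypothesis on the test rings is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a formal group law of finite height $h$ over a finite field $k$ of characteristic $p$. Lubin and Tate~\cite{LubinTate} showed that its deformations are classified by continuous maps out of
\[E = \W_k\llbracket u_1, \ldots, u_{h-1}\rrbracket,\]
the coefficient ring of the Morava $E$-theory $E_h$. Localization at the Morava $K$-theory $K(t)$, for $t<h$, replaces this ring by $E[u_t^{-1}]^\wedge_{I_t}$, where $u_0=p$ and $I_t = (u_0, \ldots, u_{t-1})$. One would like the new ring to classify the deformations whose height drops to $t$. However, the map to it from $E$ is not continuous for the adic topologies, so some choice of framework must come first. Several are available:
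\begin{itemize}
\item Aaron Mazel-Gee, Eric Peterson, and Nathaniel Stapleton~\cite{MPS} use \emph{pipe rings}, which are ring objects in iterated pro-ind-categories of the kind Kazuya Kato introduced for higher local fields~\cite{Kato}.
\item Paul VanKoughnett~\cite{VanKoughnett} keeps only the $I_t$-adic topology. For $t=h-1$ he obtains a different moduli problem, that of augmented deformations of a formal group of height $h-1$.
\item Barthel, Mann, Ray, Schlank, Senger, Weinstein, and Zhou~\cite{BMRSSWZ} study Lubin--Tate theories and their localizations in the solid setting.
\end{itemize}
Our subject is the main theorem of the first of these papers.

\begin{maintheorem}[{Proven below as Theorem~\ref{thm:main}}]
Let $h = h_0 \ge h_1 \ge \cdots \ge 0$ be a finite or infinite sequence. Let $R_0 \to R_1 \to \cdots$ be a sequence in which $R_n$ is an $n$-pipe ring and $R_0$ is complete local with residue field $k$. The deformations of $H$ to $R_0$ which have height $h_n$ over every $R_n$ form an essentially discrete groupoid. Its components correspond naturally to the maps, over $k$, into $R_*$ from the bifine sequence
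\[X_* = \bigl(\pi_0 E_h \to \pi_0 L_{K(h_1)} E_h \to \pi_0 L_{K(h_2)} L_{K(h_1)} E_h \to \cdots\bigr).\]
\end{maintheorem}

The only earlier proof we know is that of~\cite[Section 3]{MPS}. It works over the complete rings $R_n$ and carries an isomorphism of formal groups up the sequence. At each stage it compares two $p$-series, using a lemma proved by expanding composites of power series. We work instead in the quotients $R_n/I^m$, where $I$ is the ideal in the definition of height. Modulo $I$, height is a condition on one leading term, which no change of coordinate disturbs. The power series lemma is then unnecessary, and the isomorphisms can be discarded at stage $0$. Modulo $I^m$, a map out of $X_n$ is just a map out of a localization. Existence and uniqueness of the classifying map become the single line
\[\Hom_{X_{n-1}}(X_n, R_n) = \lim_m \Hom_{X_{n-1}}(X_n, R_n/I^m) = \lim_m \ast = \ast.\]
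The assumption in~\cite{MPS} that the $R_n$ be fine is not used, nor is the theory of rigid pipe rings. Independence of coordinates, proved separately there, becomes a corollary.

We quote no result from~\cite{MPS}, and most of the space below goes to points which that paper leaves to the reader. These are the basic algebra of pipe rings, the bifineness of $X_*$, and the fact that every map $X_* \to R_*$ does give a deformation of the required heights. Our inputs are the classical Lubin--Tate theorem and standard facts about pro-objects and completions.

\subsection{Attributions}

The definitions, the theorem, and the plan of extending the Lubin--Tate map across a localization and a completion are due to Mazel-Gee, Peterson, and Stapleton. Studying such a ring object through its rings of $T$-valued points is Kato's method~\cite{Kato}. The leading-term description of height over an ordinary ring is classical; see~\cite{Lurie}. Lemma~\ref{lem:basechange} is an instance of the familiar principle that exactness properties pass to pro-objects, for which see~\cite{JJ}.

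\section{Algebra after Kato}

This section defines the rings $X_n$ and establishes the two facts behind the line displayed above:
\begin{enumerate}
\item A unit modulo $I$ is a unit modulo $I^m$.
\item The ring $X_n$ maps uniquely to any $X_{n-1}$-algebra in which $I_{h_n}$ is nilpotent and $u_{h_n}$ is a unit.
\end{enumerate}

\begin{definition}
Let $\C_0$ be the category of finite sets, and put $\Pipes_n = \Pro \C_n$ and $\C_{n+1} = \Ind \Pipes_n$. Constant systems give full inclusions $\C_n \subset \Pipes_n \subset \C_{n+1}$. An \textit{$n$-pipe ring} is a commutative ring object $R$ of $\Pipes_n$. For each $n$-pipe $T$, the set of maps $R(T) = [T,R]$ is an ordinary ring, and $\real R = R(1)$ is called the \textit{realization} of $R$. An \textit{$R$-algebra} is an $n$-pipe ring under $R$.
\end{definition}

We use two standard facts about a category $\C$ with finite limits and finite colimits.
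\begin{enumerate}[label=(P\arabic*)]
\item A finite loopless diagram in $\Pro \C$ is isomorphic to a pro-system of diagrams in $\C$, and its limit and colimit are computed levelwise. The same holds for $\Ind \C$ \cite[Appendix, \S\S3--4]{ArtinMazur}.
\item The category $\Pro \C$ has cofiltered limits, every pro-object is the limit of its terms, and for $C \in \C$ a cofiltered limit satisfies $[\lim_a Y_a, C] = \colim_a [Y_a, C]$ \cite[Theorems 4.1 and 8.2]{Isaksen}.
\end{enumerate}
By (P1), each $\Pipes_n$ has finite limits and colimits, and the inclusions above preserve them.

\subsection{Quotients and localizations}

\begin{lemma}\label{lem:basechange}
Coequalizers in $\Pipes_n$ are stable under base change. In particular, $- \times T$ preserves them.
\end{lemma}
\begin{proof}
The claim is that for each diagram $A \rightrightarrows B \to Y \leftarrow T$ with equal composites $A \to Y$, the map
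\[\coeq(A \times_Y T \rightrightarrows B \times_Y T) \to \coeq(A \rightrightarrows B) \times_Y T\]
is invertible. This holds for finite sets, and by (P1) it passes from $\C$ to $\Pro \C$ and to $\Ind \C$.
\end{proof}

For a map of $R$-modules $\lambda\colon M \to R$, let $R/M$ be the coequalizer of the two maps $R \times M \rightrightarrows R$ sending $(a,y)$ to $a$ and to $a + \lambda(y)$. By Lemma~\ref{lem:basechange}, addition and multiplication descend to $R/M$, one variable at a time. This makes $R/M$ the initial $R$-algebra in which $\lambda$ vanishes. We need two cases. One is the quotient $R/I$ by an ideal, that is, by a submodule of $R$. The other is the quotient $R/K$ by an ideal $K = (b_1, \ldots, b_r)$ of an ordinary ring mapping to $\real R$; here $\lambda\colon R^r \to R$ is given by the $b_i$.

\begin{definition}\label{def:complete}
An ideal $I$ of an $n$-pipe ring $R$ is \textit{closed} if it is the kernel of a ring map. That map factors through $R/I$, so $I$ is then also the kernel of $R \to R/I$. We write $R/I^m$ for the initial $R$-algebra in which the product map $\mu_m\colon I^{\times m} \to R$ vanishes.\footnote{The notation $R/I^m$ is used without a definition in~\cite[Section 2.2]{MPS}. We give it its usual universal property.} The ring $R$ is \textit{complete} with respect to $I$ if these algebras exist and $R \to \lim_m R/I^m$ is an isomorphism in $\Pipes_n$.
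\end{definition}

\begin{lemma}\label{lem:units}
Let $R$ be complete with respect to a closed ideal $I$. If $u \in \real R$ is a unit in $\real{R/I}$, then it is a unit in every $\real{R/I^m}$.
\end{lemma}
\begin{proof}
Pull the coequalizer defining $R/I$ back along the point $u^{-1}\colon 1 \to R/I$. We obtain a coequalizer $T' \rightrightarrows T \to 1$ and an element $x \in R(T)$ with $1 - ux \in I(T)$. In the ring $(R/I^m)(T)$ we have $(1-ux)^m = 0$, so $u$ has an inverse there. Inverses are unique, so its two restrictions to $T'$ agree, and it descends to an inverse of $u$ in $(R/I^m)(1)$.
\end{proof}

For an $(n-1)$-pipe ring $A$ and $u \in \real A$, let $u^{-1}A \in \C_n$ be the ind-object $A \xrightarrow{u} A \xrightarrow{u} \cdots$. Its value on an $(n-1)$-pipe $T$ is the ring $A(T)[u^{-1}]$. Now a map from $Y \in \C_n$ to an $n$-pipe $S$ is the same as a transformation $Y(T) \to S(T)$ natural in $T \in \Pipes_{n-1}$: this holds for $S \in \C_n$ by the definition of $\Ind$, and in general by taking limits. The universal property of ordinary localization therefore shows that $u^{-1}A$ is the initial $n$-pipe ring under $A$ in which $u$ is a unit.

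\subsection{The localized Lubin--Tate rings}

For a local ring $A$ with residue field $k$, let $\Def(A)$ be the groupoid of formal group laws over $A$ reducing to $H$, with the isomorphisms reducing to the identity. The theorem of Lubin and Tate (\cite[Theorem 3.1]{LubinTate}, \cite[Theorem 4.4]{Rezk}) provides a law $\G \in \Def(E)$ such that the following holds for every finite such $A$.
\begin{enumerate}[label=(LT)]
\item For each $F \in \Def(A)$ there is exactly one pair consisting of a continuous map $f\colon E \to A$ over $k$ and an isomorphism $F \to f^*\G$ in $\Def(A)$.
\end{enumerate}
By uniqueness, (LT) passes to inverse limits. A $0$-pipe ring is the limit of its finite quotient rings~\cite[VI.2]{Johnstone}, so (LT) holds for all local $0$-pipe rings with residue field $k$.

As usual, we take the $u_i$ to be \textit{Lubin--Tate coordinates}. With $u_0 = p$, $I_0 = 0$, and $u_h$ a suitable unit of $E$, this means that
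\begin{equation}\label{eq:coordinates}
[p]_{\G}(x) \equiv u_t x^{p^t} \pmod{I_t,\ x^{p^t+1}} \qquad (0 \le t \le h).
\end{equation}

\begin{definition}
Let $X_0$ be the $0$-pipe ring $\{E/I_h^m\}_m$. For $n \ge 1$, let $X_n$ be the $n$-pipe ring
\[X_n = \bigl\{u^{-1}(X_{n-1}/J^m)\bigr\}_m, \qquad \text{where } u = u_{h_n} \text{ and } J = I_{h_n}.\]
We keep these abbreviations whenever $n \ge 0$ is understood. In~\cite[Section 2.4]{MPS}, $X_n$ is the pipe ring denoted $\pi_0 L_{K(h_n)} \cdots L_{K(h_1)} E_h$.
\end{definition}

Quotients are computed levelwise, by (P1). Hence for $n \ge 1$ and any ideal $K \subset E$,
\begin{equation}\label{eq:quotient}
X_n/K = \bigl\{u^{-1}\bigl(X_{n-1}/(K + J^m)\bigr)\bigr\}_m.
\end{equation}
When $K$ is a power of $J$ this system is eventually constant, so $X_n/J^m = u^{-1}(X_{n-1}/J^m)$. For every $n \ge 0$, then, we have $X_n = \lim_m X_n/J^m$, and $u$ is a unit in $\real{X_n}$.

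\begin{lemma}\label{lem:nilpotent}
Let $n \ge 1$, and let $S$ be an $n$-pipe ring under $X_{n-1}$. If $J$ is nilpotent and $u$ is a unit in $\real S$, then there is exactly one ring map $X_n \to S$ under $X_{n-1}$.
\end{lemma}
\begin{proof}
If $J^m$ vanishes in $\real S$, such maps correspond to maps from $X_n/J^m = u^{-1}(X_{n-1}/J^m)$. This is the initial $n$-pipe ring under $X_{n-1}$ in which $J^m$ vanishes and $u$ is a unit.
\end{proof}

\subsection{Fineness}

This subsection serves only to justify the word ``bifine'' in the theorem.

\begin{definition}
All $0$-pipes are \textit{fine}. A $0$-pipe $Y$ is \textit{cofine} if it has a presentation $\{Y_\alpha\}$ with every $\real Y \to Y_\alpha$ surjective. For $n \ge 1$, consider presentations of an $n$-pipe $Y$ as a pro-system of ind-systems $Y_\alpha = \{Y_{\alpha\beta}\}_\beta$. It is \textit{fine} if, in some presentation, the $Y_{\alpha\beta}$ are fine and the maps $\real{Y_{\alpha\beta}} \to \real{Y_\alpha}$ are injective. It is \textit{cofine} if, in some presentation, the $Y_{\alpha\beta}$ are cofine and the maps $\real Y \to \real{Y_\alpha}$ are surjective.\footnote{The definition of cofineness in~\cite[Section 2.1]{MPS} has ``ind'' and ``pro'' transposed. This is the form used in the proofs there.} It is \textit{bifine} if it is both.
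\end{definition}

\begin{lemma}\label{lem:bifine}
The ring $B_n = \real{X_n}$ is a flat Noetherian $E$-algebra. For every ideal $K \subset E$, the pipe $X_n/K$ is bifine and has realization $B_n/KB_n$. In particular, $X_n$ is bifine.
\end{lemma}
\begin{proof}
Recall that an adic completion of a Noetherian ring is Noetherian, is flat over that ring, and commutes with quotients~\cite[Chapter 10]{AtiyahMacdonald}. This settles $n=0$, where $X_0/K = \{E/(K+I_h^m)\}_m$.

For $n \ge 1$, induction shows that the terms of~\eqref{eq:quotient} are ind-systems of cofine pipes and realize to the tower of surjections $\{B_{n-1}[u^{-1}]/(K + J^m)\}_m$. So $X_n/K$ is cofine. It also follows that $B_n = B_{n-1}[u^{-1}]^\wedge_J$ is flat and Noetherian, and that $\real{X_n/K} = B_n/KB_n$.

For fineness, let $L$ be the kernel of $E \to (E/(K+J^m))[u^{-1}]$. The $m$th term of~\eqref{eq:quotient} is isomorphic to $u^{-1}(X_{n-1}/L)$, which has the same universal property. Here $X_{n-1}/L$ is fine by induction. Multiplication by $u$ is injective on $E/L$, and so by flatness on $\real{X_{n-1}/L} = B_{n-1}/LB_{n-1}$, as required.
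\end{proof}

\section{The relative Lubin--Tate theorem}

Say that a formal group law over an ordinary ring has \textit{exact height $t$} if its $p$-series has the form $a x^{p^t} + (\text{higher terms})$ with $a$ a unit. Conjugating by an invertible series $bx + \cdots$ multiplies $a$ by a power of $b$, so this property is invariant under isomorphism. Reading~\eqref{eq:coordinates} successively for $0, 1, \ldots, t$ shows that, for any ring map $g$ out of $E$,
\begin{equation}\label{eq:exact}
g^*\G \text{ has exact height } t \iff g(I_t) = 0 \text{ and } g(u_t) \text{ is a unit.}
\end{equation}

\begin{definition}
Let $R$ be an $n$-pipe ring. A formal group law over $\real R$ has \textit{height $t$ over $R$} if $R$ is complete with respect to some closed ideal $I$ for which the law has exact height $t$ over $\real{R/I}$.\footnote{For $t \ge 1$ this is the definition of~\cite[Section 2.4]{MPS}. For $t = 0$ the wording there asks that $p$ both lie in $I$ and be a unit modulo $I$, which forces $R=0$. As intended, we ask only that it be a unit.}
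\end{definition}

\begin{definition}[The staged moduli problem]
A \textit{staged deformation} is a sequence $R_0 \to R_1 \to \cdots$, indexed like the $h_n$, in which $R_n$ is an $n$-pipe ring and $R_0$ is complete local with residue field $k$. Morphisms are maps of sequences inducing the identity on $k$. Let $\M(R_*)$ be the full subgroupoid of $\Def(R_0)$ on the laws whose image has height $h_n$ over $R_n$ for every $n$.
\end{definition}

In~\cite{MPS}, the objects and morphisms of $\M(R_*)$ are listed together with their base changes to all the $R_n$. These are determined by stage $0$, so the groupoid is the same.

\begin{theorem}\label{thm:main}
The staged deformation $X_*$ is bifine. For every staged deformation $R_*$, fine or not, the assignment $f_* \mapsto f_0^*\G$ is a natural equivalence from the set $\Hom(X_*, R_*)$ to the groupoid $\M(R_*)$. Thus $\M$ is essentially discrete and is corepresented by $X_*$.
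\end{theorem}
\begin{proof}
Bifineness is Lemma~\ref{lem:bifine}. By (LT), $f \mapsto f^*\G$ is an equivalence from the set of maps $X_0 \to R_0$ over $k$ to $\Def(R_0)$. The full subgroupoid $\M(R_*)$ is closed under isomorphism, because exact height is. So it suffices to show that $f^*\G$ lies in $\M(R_*)$ if and only if $f = f_0$ extends to a map $X_* \to R_*$, and that the extension is unique.

Suppose that $f^*\G \in \M(R_*)$ and that $f$ has been extended as far as $f_{n-1}$. This places $R_n$ under $X_{n-1}$. Let $I$ be an ideal exhibiting height $h_n$ over $R_n$. By~\eqref{eq:exact}, $J$ maps into $\real I$ and $u$ is a unit in $\real{R_n/I}$. Hence $J^m$ vanishes in $\real{R_n/I^m}$, and $u$ is a unit there by Lemma~\ref{lem:units}. Lemma~\ref{lem:nilpotent} now gives
\[\Hom_{X_{n-1}}(X_n, R_n) = \lim_m \Hom_{X_{n-1}}(X_n, R_n/I^m) = \ast,\]
so $f_n$ exists and is unique.

Conversely, suppose that $f$ extends, and let $n \ge 0$. Since $X_n = \lim_m X_n/J^m$, Lemma~\ref{lem:inherit} below shows that $R_n$ is complete with respect to $I = \ker(R_n \to R_n/J)$. In $\real{R_n/I}$ the ideal $J$ vanishes, and $u$ is a unit because it is one in $\real{X_n}$. By~\eqref{eq:exact}, $f^*\G$ has height $h_n$ over $R_n$.

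Finally, composing $f_*$ with a map $R_* \to R'_*$ corresponds to base change of $f_0^*\G$. So base change carries $\M(R_*)$ into $\M(R'_*)$, and the equivalence is natural.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $g\colon X \to R$ be a map of $n$-pipe rings. Let $J = (b_1, \ldots, b_r)$, with $r \ge 1$, be an ideal of $\real X$ such that $X = \lim_m X/J^m$ in $\Pipes_n$. Then $R$ is complete with respect to the closed ideal $I = \ker(R \to R/J)$.
\end{lemma}
\begin{proof}
We first show that $R = \lim_m R/J^m$. Take any map $c\colon R \to C$ with $C \in \C_n$. By (P2), the map
\[R \times R^r \times X^r \to C, \qquad (a, y, x) \mapsto c\Bigl(a + \sum_i y_i\, g(x_i)\Bigr)\]
factors through $R \times R^r \times (X/J^m)^r$ for some $m$. Its restrictions to $x = (b_1^m, \ldots, b_r^m)$ and to $x = 0$ therefore agree. This says that $c$ factors through $R/(b_1^m, \ldots, b_r^m)$, and hence through $R/J^{rm}$. As quotient maps are epimorphisms, the map
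\[[\lim_m R/J^m, C] = \colim_m\, [R/J^m, C] \to [R, C]\]
is bijective. Every $n$-pipe is a limit of such objects $C$, so $R \to \lim_m R/J^m$ is an isomorphism.

It remains to see that $R/J^m$ has the universal property of $R/I^m$. Let $S$ be an $R$-algebra. If $\mu_m$ vanishes in $S$ then so does $J^m$, since $J$ maps into $\real I$. For the converse, observe that if $J$ annihilates $z \in S(T)$, then by Lemma~\ref{lem:basechange} the map $R \times T \to S$, $(a, \tau) \mapsto a\,z(\tau)$, factors through $R/J \times T$, and so vanishes on $I \times T$. Apply this to $z = b\mu_j \in S(I^{\times j})$ for $b \in J^{m-j-1}$. It shows that if $J^{m-j}$ annihilates $\mu_j$, then $J^{m-j-1}$ annihilates $\mu_{j+1}$. When $J^m$ vanishes in $S$, we may start from $\mu_0 = 1$ and arrive at $\mu_m = 0$.
\end{proof}

\begin{corollary}
Up to canonical isomorphism, $X_*$ does not depend on the Lubin--Tate coordinates.
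\end{corollary}
\begin{proof}
The functor $\M$ which it corepresents does not mention them.
\end{proof}

\section{Final remarks}

\begin{remark}
Restricting Theorem~\ref{thm:main} to fine staged deformations, of which $X_*$ is one, gives the theorem of~\cite[Section 3]{MPS}. The two-term sequence $h \ge t$ gives the form stated in the introduction of that paper.
\end{remark}

\begin{remark}
The definition of height allows an unspecified ideal $I$. The proof shows that for objects of $\M(R_*)$ there is a canonical choice: the kernel of $R_n \to R_n/I_{h_n}$ always works, and it is contained in every other choice.
\end{remark}

\begin{remark}
Lemma~\ref{lem:inherit} is false for ordinary rings, as $\mathbb{Z}_p \to \mathbb{Q}_p$ shows. This is also a map of pipe rings, but $\mathbb{Z}_p$ is the limit of the $\mathbb{Z}/p^m$ in $\Pipes_0$, whereas $\mathbb{Q}_p$ first appears in $\Pipes_1$. The requirement that $R_n$ be an $n$-pipe ring is what forces a map out of $X_*$ to produce the completeness that the moduli problem asks for.
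\end{remark}

\end{document}
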